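\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\epsilon}

\title[A shorter way to lose at Monte Carlo]{A shorter way to lose at Monte Carlo: non-computable statistics from an explicit kneading sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rojas and Yampolsky proved that for some logistic maps $f_a(x)=ax(1-x)$ almost all orbits share a limiting distribution which no algorithm can compute, even with access to $a$. We give a short, elementary proof which does not use the Hofbauer--Keller theorem. The kneading sequence of the map is given by a one-line recursion, and the limiting distribution has three atoms.
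\end{abstract}

\maketitle

\section{Introduction}

A computer cannot follow an orbit of a chaotic system for long. As Lorenz observed in a small model of the atmosphere \cite{Lorenz}, an error in the last digit soon spreads to the first. The usual remedy is to stop asking when something will happen and to ask how often it happens. The Monte Carlo method \cite{MetUl} answers this second question by starting the system at random and keeping count.

For a map $f$ and a starting point $x$, the count after $n$ steps is the measure
\begin{equation}\label{eq:avg}
\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}.
\end{equation}
The best one can hope for is that these measures converge, for almost every $x$, to one and the same limit, the {\it physical measure} of $f$. Rojas and Yampolsky \cite{RY20} showed that even then the limit may be out of reach. In the logistic family $f_a(x)=ax(1-x)$ they found uncountably many parameters such that:
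\begin{enumerate}
\item the measures (\ref{eq:avg}) have a common limit $\mu$ for Lebesgue almost all $x\in[0,1]$;
\item no algorithm computes $\mu$, even if it may read $a$ to any precision.
\end{enumerate}
They later obtained a computable parameter with these properties \cite{RY25}.

These are the only two proofs we know of. Both distribute the mass of $\mu$ over infinitely many periodic orbits in a horseshoe, and both reach the parameter by an infinite sequence of perturbations, which deal with one Turing machine at a time. In both, the hard step is to control almost every orbit, and it is taken from the work of Hofbauer and Keller \cite{HofKel} and Johnson \cite{Johnson}. The theorem of Hofbauer and Keller rests in turn on a new characterization of kneading sequences and on the ergodic theory of Markov extensions (cf.\ \cite{Keller}).

We prove the hard step directly, in about a page (Proposition~\ref{prop:key}): if the kneading sequence begins with $17^p$ copies of its first $p$ symbols for infinitely many $p$, and is not eventually periodic, then almost every orbit spends almost all of its time imitating the critical orbit. Since this condition is explicit, we can write down a suitable kneading sequence and find the parameter by bisection. No perturbation scheme is needed, and a fixed point and a $2$-cycle take the place of the horseshoe. From dynamics we quote only two textbook facts, the minimum principle and the intermediate value theorem for kneading sequences. The results of \cite{RY20} and \cite{RY25} come out together.

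Several of the ideas have earlier sources. The plan of making typical orbits inherit the statistics of the critical orbit, by alternating long periodic stretches with pieces of a prescribed sequence, is that of \cite{HofKel}, following \cite{Johnson}. Our Theorem~\ref{thm:constr} is an effective version of a special case of the results of \cite{HofKel}, and our ``free times'' correspond to visits to the low levels of Hofbauer's tower. Bruin \cite{Bruin} used the same almost saddle-node behavior to rule out absolutely continuous invariant probabilities. Controlling the images of Lebesgue measure by the negative Schwarzian derivative goes back to Misiurewicz \cite{Mis}, and Lemma~\ref{lem:return} is an explicit form of \cite[Lemma~1]{Prz}. Our non-computable weight is a Specker number \cite{Specker}. Such numbers were used by Galatolo, Hoyrup and Rojas \cite{GHR} to build a non-computable physical measure for a specially designed map. For a different purpose, the Halting Problem is encoded in kneading sequences in \cite{RY26}.

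\section{Preliminaries}

\subsection*{Computability of numbers and of measures}
A real number is {\it computable from} $S$, a set or a sequence of integers, if some Turing machine which may consult $S$ returns, on input $n$, a rational within $2^{-n}$ of that number. An {\it oracle} for a real number $a$ is a sequence $\phi(m)\in2^{-m}\mathbb Z$ with $|\phi(m)-a|<2^{1-m}$. We use the notion of computability of \cite{RY20}.

\begin{defn}
A probability measure $\mu$ on $[0,1]$ is {\it computable relative to $a$} if, for each uniformly computable sequence of functions $\psi_i$, there is a machine which, given any oracle for $a$ and an input $(i,n)$, returns a rational within $2^{-n}$ of $\int\psi_i\,d\mu$.
\end{defn}

We only need the function $\psi(x)=x$. If $a$ is computable from $S$, then so is some oracle for $a$. If moreover $\mu$ is computable relative to $a$, then the mean $\int x\,d\mu$ is computable from $S$.

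Let $M_1,M_2,\dots$ be the standard list of oracle machines. For $S\subset\NN$, let $S'$ be the set of $e$ such that $M_e$, consulting $S$, halts on the empty input. By Turing's diagonal argument \cite{Tur}, $S'$ cannot be decided from $S$. Also, $S'$ determines $S$, since for each $n$ there is a machine which halts exactly when $n\in S$.

\subsection*{Physical measures of logistic maps and the main result}
For $a\in(0,4]$ the map $f_a$ sends $[0,1]$ into itself. The {\it basin} of a probability measure $\mu$ is the set of $x\in[0,1]$ for which (\ref{eq:avg}) converges weakly to $\mu$, and $\mu$ is {\it physical} if its basin has positive Lebesgue measure. Different measures have disjoint basins, so a measure whose basin has full measure is the only physical one.

\begin{mainthm}
There are continuum many $a\in(0,4)$, one of them computable, such that $f_a$ has a physical measure $\mu$ whose basin has full Lebesgue measure and which is not computable relative to $a$.
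\end{mainthm}

\section{Proof of the Main Theorem}

In \S\ref{sec:stage} we recall some kneading theory. In \S\ref{sec:main} we construct a physical measure which gives a prescribed weight $t$ to a fixed point, using only a sequence that converges to $t$. In \S\ref{sec:end} we choose $t$.

\subsection{Symbolic setting}\label{sec:stage}
Let $a\in(2,4]$, and write $f=f_a$, $c=1/2$, $c_n=f^n(c)$, $I_0=[0,c]$ and $I_1=[c,1]$. Thus $f(x)=c_1-a(x-c)^2$. We use $|\cdot|$ for the length of a word and for Lebesgue measure.

Words and sequences are written in the symbols $0,1$, with positions numbered from $0$. We denote the prefix of $X$ of length $n$ by $X|_n$, and the shift by $\sigma$. A word is {\it even} if it contains an even number of $1$'s. A sequence is {\it aperiodic} if it is not eventually periodic. The {\it cylinder} of a word $w$ of length $n$ is
$$I(w)=\{x\in[0,1]:\ f^j(x)\in I_{w_j}\text{ for }0\le j<n\}.$$
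It is a closed interval, possibly empty or a point. The iterate $f^n$ has no critical points in its interior, and is increasing on it if $w$ is even.

A point whose orbit misses $c$ has an {\it itinerary} $X$, defined by $f^j(x)\in I_{X_j}$. Only countably many points have none. When $c$ is not periodic, the itinerary of $c_1$ is the {\it kneading sequence} $K(a)$, and we use this notation only in that case.

For sequences $X\neq Y$, write $X\prec Y$ if the shortest prefix of $X$ which is not a prefix of $Y$ is even. This is the usual order of kneading theory. It is preserved when the same even word is put in front of both sequences. A sequence which begins with $100$ is larger than any sequence which does not. We call $K$ {\it maximal} if $\sigma^jK\prec K$ for all $j\ge1$.

Here are the two classical facts we quote. The first holds because $f^n$ has negative Schwarzian derivative; see \cite[\S II.6]{dMvS}. For the second, see \cite[\S III.1]{CE} or \cite{MT}.

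\begin{prop}[Minimum principle]\label{prop:min}
If $f^n$ has no critical point in $[y,z]$, then the minimum of $|(f^n)'|$ over $[y,z]$ is attained at $y$ or at $z$.
\end{prop}

\begin{prop}[Intermediate value theorem]\label{prop:ivt}
Let $K$ be aperiodic and maximal. If $2<b<b'\le4$ and $K(b)\prec K\prec K(b')$, then $K=K(a)$ for some $a\in(b,b')$.
\end{prop}

We add two simple lemmas.

\begin{lem}\label{lem:return}
If $K(a)$ is aperiodic, then $|c_p-c|\ge4^{-p-2}$ for all $p\ge1$.
\end{lem}

\begin{proof}
Suppose $d=|c_p-c|<4^{-p-2}$. On $[c-2d,c+2d]$ we have $|(f^p)'|\le16d\cdot4^{p-1}<1/4$, so $f^p$ is a contraction of this interval into itself. Hence the orbit of $c$ converges to a cycle. The cycle misses $c$, as $c$ is not periodic, and so $K(a)$ is eventually periodic.
\end{proof}

\begin{lem}\label{lem:bisect}
Let $K$ be an aperiodic maximal sequence which begins with $1001$. Then $K=K(a)$ for some $a\in(7/2,4)$ which is computable from $K$.
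\end{lem}

\begin{proof}
If $b\in[7/2,4)$ is a dyadic rational, the denominators of $f_b^n(c)$ strictly increase. So $K(b)$ is defined, and exact arithmetic produces its symbols. We have
$$K(7/2)=101\ldots\ \prec\ K\ \prec\ 1000\ldots=K(4).$$
If $K(b)=K$ for some dyadic $b\in(7/2,4)$, take $a=b$. Otherwise each such $K(b)$ can be compared with $K$ in finite time. By repeatedly halving $[7/2,4]$, we compute from $K$ nested intervals $[b,b']$ with $K(b)\prec K\prec K(b')$, which shrink to a point $a$. By Proposition~\ref{prop:ivt}, $a$ is a limit of parameters with kneading sequence $K$. For these parameters $c_p$ lies on the side of $c$ prescribed by $K$, at distance at least $4^{-p-2}$. This passes to the limit, so $K(a)=K$. In particular, $a\ne7/2,4$.
\end{proof}

\subsection{Main construction}\label{sec:main}

\begin{defn}
A sequence $X$ is {\it assembled from} a sequence $Y$ if $X|_n$ can be cut into $o(n)$ pieces, each of which is a prefix of $Y$ or a single symbol.
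\end{defn}

The next proposition is the heart of the proof. Its idea is that an orbit which is not following the critical orbit has a chance of order at least $16^{-p}$ to start doing so for more than $17^p$ steps.

\begin{prop}\label{prop:key}
Suppose that $K=K(a)$ is aperiodic and that, for infinitely many $p$, it begins with $17^p$ copies of $K|_p$. Then the itinerary $X$ of almost every $x\in[0,1]$ is assembled from $K$.
\end{prop}

\begin{proof}
We ignore countable sets of points. Fix $m\ge1$. Call a word {\it free} if it does not end with a prefix of $K$ of length $m$ or more, and call $n$ a {\it free time} for $x$ if $X|_n$ is free. It suffices to show that the free times of almost every $x$ have density zero. Indeed, cut pieces off $X|_n$ from the right: one symbol if the remaining word is free, and a prefix of $K$ of length at least $m$ if it is not. This gives at most $n/m+o(n)$ pieces, and $m$ is arbitrary.

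Let $\mathcal Z_n$ be the collection of non-degenerate cylinders of free words of length $n$ which contain neither $0$ nor $1$, and let $F_n$ be their union. The cylinders $I(0^n)\ni0$ and $I(10^{n-1})\ni1$ shrink to points, because $f(x)\ge ax/2$ on $I_0$. So we must show that $\{n: x\in F_n\}$ has density zero for almost every $x$.

\medskip\noindent{\bf Step 1: an interval which follows the critical orbit.}
Take a large $p$ as in the statement, and put $N=(17^p-1)p$. Both $c_1$ and $c_{p+1}$ lie in the interval $I(K|_N)$, and $c_1-c_{p+1}=a(c_p-c)^2$. By Lemma~\ref{lem:return},
$$T=[c_1-16^{-p-2},\,c_1]\subset I(K|_N).$$
Since $(f^i)'(c_1)\ne0$ for all $i$, there is $\kappa\in(0,1)$, depending on $m$ but not on $p$, such that
$$|f^i(T)|\ge\theta:=\kappa\,16^{-p}\qquad\text{for }0\le i<m.$$

\medskip\noindent{\bf Step 2: the chance of falling into it.}
Let $G_n$ be the set of points whose itinerary contains a copy of $K|_N$ starting at a position in $(n-m,n]$. We claim that
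\begin{equation}\label{eq:chance}
|Z\cap G_n|\ge\tfrac\theta2\,|Z|\qquad\text{for every }Z=I(w)\in\mathcal Z_n.
\end{equation}
We may assume that $|Z\setminus G_n|>0$. Let $z$ be either endpoint of $Z$. One of the points $z,\dots,f^{n-1}(z)$ is $c$, so $f^{n-i}(z)=c_1$ for some $0\le i<n$. Then $w$ ends with $K|_i$, and so $i<m$. As $c_1$ is the maximum of $f$, the iterate $f^{n-i}$ maps $Z$ monotonically onto an interval $[y,c_1]$. This interval is not contained in $T$, for then $Z\subset G_n$. Hence it contains $T$.

Thus $Z$ has a subinterval ending at $z$ which lies in $G_n$ and is mapped by $f^n$ onto $f^i(T)$. By the mean value theorem,
$$|(f^n)'|\ge\theta/|Z\cap G_n|$$
at some interior point of this subinterval. We get one such point for each endpoint of $Z$, and $Z\setminus G_n$ lies between the two. By Proposition~\ref{prop:min}, the same bound holds on $Z\setminus G_n$. Therefore
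$$1\ge|f^n(Z)|\ge\theta\,|Z\setminus G_n|/|Z\cap G_n|,$$
which gives (\ref{eq:chance}), since $\theta\le1$.

\medskip\noindent{\bf Step 3: counting.}
Put $\xi_n=\mathbf 1_{G_n}-|Z\cap G_n|/|Z|$ on each $Z\in\mathcal Z_n$, and $\xi_n=0$ outside $F_n$. Then $|\xi_n|\le1$. The function $\xi_n$ has integral zero over $I(w)$ when $|w|=n$, and is constant on $I(w)$ when $|w|\ge n+N$. So $\xi_n$ and $\xi_{n'}$ are orthogonal if $|n-n'|\ge N$, and
$$\int_0^1\Big(\frac1L\sum_{n=1}^L\xi_n\Big)^2dx\le\frac{2N}L.$$
These bounds are summable over the squares $L=1,4,9,\dots$. Hence, for almost every $x$, we have $\sum_{n\le L}\xi_n(x)=o(L)$ along the squares, and then along all $L$ because $|\xi_n|\le1$. By (\ref{eq:chance}),
$$\tfrac\theta2\,\#\{n\le L:\ x\in F_n\}\le\#\{n\le L:\ x\in F_n\cap G_n\}+o(L).$$
If $x\in G_n$, then no time in $[n+m,\,n+N-m]$ is free for $x$. So among any $N-m$ consecutive times $n$, at most $m$ satisfy $x\in F_n\cap G_n$. The upper density of $\{n:x\in F_n\}$ is therefore at most
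$$\frac{2m}{\theta(N-m)}=\frac{2m\cdot16^p}{\kappa\,\big((17^p-1)p-m\big)}$$
for almost every $x$. The sets $F_n$ do not depend on $p$, and we let $p\to\infty$.
\end{proof}

It remains to choose the kneading sequence. For $a\ge7/2$ the map $f$ has the fixed point and the $2$-cycle
$$\alpha=1-\frac1a,\qquad q_\pm=\frac{a+1\pm\sqrt{(a+1)(a-3)}}{2a},$$
with $\alpha>c$ and $q_-<c<q_+$.

\begin{thm}\label{thm:constr}
Let $0\le r_j\le j$ be integers with $r_j/j\to t$. There is $a\in(7/2,4)$, computable from the sequence $(r_j)$, such that almost every $x\in[0,1]$ lies in the basin of
$$\mu=t\,\delta_\alpha+\frac{1-t}2\,(\delta_{q_-}+\delta_{q_+}).$$
\end{thm}

\begin{proof}
We use the three even {\it blocks} $A=1001$, $B=1010$ and $C=1111$. The itineraries of $q_+$ and $\alpha$ are $BBB\cdots$ and $CCC\cdots$. Mix them in the required proportion:
$$W=C^{r_1}B^{1-r_1}\,C^{r_2}B^{2-r_2}\,C^{r_3}B^{3-r_3}\cdots.$$
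Let $K$ be the sequence which begins with each of the words
$$u_0=A,\qquad u_{k+1}=u_k^{\,n_k}v_k,\qquad\text{where }\ n_k=17^{|u_k|}\ \text{ and }\ v_k=W|_{4n_k^2}.$$
It is computable from $(r_j)$.

\medskip\noindent{\bf Step 1: $K$ is a kneading sequence.}
The word $00$ occurs in $K$ exactly in the middle of the blocks $A$. It thus occurs infinitely often, with unbounded gaps, and $K$ is aperiodic. If $4\nmid j$, it also follows that $\sigma^jK$ does not begin with $100$, so $\sigma^jK\prec K$.

For the other shifts, read all words block by block. We claim that each non-empty proper suffix of $u_k$ begins with a word $sB$ or $sC$ such that $K$ begins with $sA$. For $k=0$ there is nothing to prove. A non-empty proper suffix of $u_{k+1}$ either begins with such a suffix of $u_k$, or begins with $u_k^{\,i}B$ or $u_k^{\,i}C$ for some $0\le i<n_k$. As $K$ begins with $u_k^{\,i}A$, the claim follows by induction. Now $s$ is even, and $A$ is the only block which begins with $100$. So $\sigma^jK\prec K$ for positive multiples $j$ of $4$ as well.

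Lemma~\ref{lem:bisect} gives $a\in(7/2,4)$, computable from $(r_j)$, with $K(a)=K$. By Proposition~\ref{prop:key}, with $p=|u_k|$, almost every itinerary is assembled from $K$.

\medskip\noindent{\bf Step 2: $K$ is assembled from $W$.}
Fix $k$. The sequence $K$ is a concatenation of copies of $u_{k+1}$ and of the words $v_j$ with $j>k$, which are prefixes of $W$ longer than $u_{k+1}$. Cut each copy of $u_{k+1}$ into $n_k|u_k|$ single symbols and the word $v_k$. This cuts $K|_n$ into at most $(n/|u_{k+1}|+1)(n_k|u_k|+1)$ pieces of the required kind. Since $|u_{k+1}|\ge n_k^2$, the ratio $(n_k|u_k|+1)/|u_{k+1}|$ tends to $0$ as $k\to\infty$.

\medskip\noindent{\bf Step 3: the cylinders $I(B^m)$ and $I(C^m)$ shrink to $q_+$ and $\alpha$.}
Let $E$ be $B$ or $C$, and let $g=f^4$, which is increasing on $I(E)$. The closed interval $[y,z]=\bigcap_mI(E^m)$ consists of the points whose $g$-orbit stays in $I(E)$. It contains $q_+$ or $\alpha$, respectively. The $f$-orbits of its points miss $c$, because $K$ is aperiodic, so it lies in the interior of $I(E)$. We must have $g(y)=y$ and $g'(y)\ge1$, since otherwise a larger interval $[y-\eps,z]\subset I(E)$ would be mapped into itself. Likewise $g(z)=z$ and $g'(z)\ge1$. By Proposition~\ref{prop:min}, $g'\ge1$ on $[y,z]$, so $g$ is the identity there. As $g$ is a polynomial of degree $16$, this forces $y=z$.

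\medskip\noindent{\bf Step 4: averaging.}
Let $\psi$ be continuous, with $\int\psi\,d\mu=0$. For a word $w$ put
$$D(w)=\sup_{x\in I(w)}\Big|\sum_{0\le j<|w|}\psi(f^j(x))\Big|,$$
with $\sup\emptyset=0$. Then $D(ww')\le D(w)+D(w')$. Call a sequence $Y$ {\it balanced} if $D(Y|_n)=o(n)$.

The sequence $W$ is balanced. Indeed, $W|_n$ has $O(\sqrt n)$ runs of equal blocks, so all but $O(m\sqrt n)$ of its blocks start a copy of $B^m$ or $C^m$ inside $W|_n$. By Step 3, such a block contributes $2\psi(q_-)+2\psi(q_+)$ or $4\psi(\alpha)$, respectively, to the sum, with an error which tends to $0$ uniformly as $m\to\infty$. The proportion of blocks $C$ in $W|_n$ tends to $t$, so these contributions add up to $n\int\psi\,d\mu+o(n)=o(n)$.

Next, if $Y$ is balanced and $X$ is assembled from $Y$, then $X$ is balanced. Indeed, for each $\eps>0$ there is $\gamma$ such that $D(w)\le\eps|w|+\gamma$ whenever $w$ is a prefix of $Y$ or a single symbol. Summing over the pieces gives $D(X|_n)\le\eps n+o(n)$.

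By Step 2, $K$ is balanced, and hence so is every sequence assembled from $K$. This holds for all $\psi$ as above, so every point whose itinerary is assembled from $K$ lies in the basin of $\mu$. By Step 1, almost every point does.
\end{proof}

\subsection{Choosing a non-computable weight}\label{sec:end}
We can now prove the Main Theorem. Take any $S\subset\NN$ and put
$$t=\sum_{e\in S'}4^{-e}.$$
Two sums of this form which first differ in the $e$-th term are at least $\frac23\,4^{-e}$ apart. So $S'$ can be read off from approximations of $t$, and $t$ is not computable from $S$.

Let $t_j$ be the sum of $4^{-e}$ over those $e\le j$ for which $M_e$, consulting $S$, halts on the empty input within $j$ steps, and let $r_j=\lfloor jt_j\rfloor$. The sequence $(r_j)$ is computable from $S$, and $r_j/j\to t$. Theorem~\ref{thm:constr} gives a parameter $a\in(7/2,4)$, computable from $S$, and a physical measure $\mu$ with a basin of full measure. Its mean is
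$$\int x\,d\mu=t\,\frac{a-1}{a}+(1-t)\,\frac{a+1}{2a}=\frac{a+1+(a-3)\,t}{2a}.$$
If $\mu$ were computable relative to $a$, this number would be computable from $S$, and hence so would $t$. Thus $\mu$ is not computable relative to $a$.

The parameter $a$ determines $\mu$, hence $t$, hence $S'$, hence $S$. Different sets $S$ therefore give different parameters, continuum many in all. For $S=\emptyset$ the parameter is computable. \qed

\section{Conclusion}

The proof shows where the computation breaks down. To compute the parameter one needs only a sequence converging to $t$, whereas to compute the statistics one needs $t$ itself. The map passes to the limit, which an algorithm in general cannot do. The measure need not be complicated for this to happen: it sits on three points given by explicit formulas in $a$, and already the time average of $x$ is not computable. The examples do depend on extremely long repetitions in the critical orbit. They therefore leave untouched the question, raised in \cite{RY20}, of whether such behavior can be common in a natural family of dynamical systems.

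\begin{thebibliography}{dMvS93}

\bibitem[Bru94]{Bruin}
H.~Bruin, \emph{Topological conditions for the existence of invariant measures for unimodal maps}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 433--451.

\bibitem[CE80]{CE}
P.~Collet and J.-P. Eckmann, \emph{Iterated maps on the interval as dynamical systems}, Birkh\"auser, 1980.

\bibitem[dMvS93]{dMvS}
W.~de~Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer-Verlag, 1993.

\bibitem[GHR11]{GHR}
S.~Galatolo, M.~Hoyrup, and C.~Rojas, \emph{Dynamics and abstract computability: computing invariant measures}, Discrete Contin. Dyn. Syst. \textbf{29} (2011), 193--212.

\bibitem[HK90]{HofKel}
F.~Hofbauer and G.~Keller, \emph{Quadratic maps without asymptotic measure}, Comm. Math. Phys. \textbf{127} (1990), 319--337.

\bibitem[Joh87]{Johnson}
S.~Johnson, \emph{Singular measures without restrictive intervals}, Comm. Math. Phys. \textbf{110} (1987), 185--190.

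\bibitem[Kel90]{Keller}
G.~Keller, \emph{Exponents, attractors and Hopf decompositions for interval maps}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 717--744.

\bibitem[Lor63]{Lorenz}
E.~N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmos. Sci. \textbf{20} (1963), 130--141.

\bibitem[Mis81]{Mis}
M.~Misiurewicz, \emph{Absolutely continuous measures for certain maps of an interval}, Publ. Math. IH\'ES \textbf{53} (1981), 17--51.

\bibitem[MT88]{MT}
J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, Dynamical systems, Lecture Notes in Math., vol. 1342, Springer, 1988, pp.~465--563.

\bibitem[MU49]{MetUl}
N.~Metropolis and S.~Ulam, \emph{The Monte Carlo method}, J. Amer. Statist. Assoc. \textbf{44} (1949), 335--341.

\bibitem[Prz93]{Prz}
F.~Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. \textbf{119} (1993), 309--317.

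\bibitem[RY20]{RY20}
C.~Rojas and M.~Yampolsky, \emph{How to lose at Monte Carlo: a simple dynamical system whose typical statistical behavior is non computable}, Proceedings of STOC 2020; arXiv:1910.09625.

\bibitem[RY25]{RY25}
C.~Rojas and M.~Yampolsky, \emph{Ulam meets Turing: constructing quadratic maps with non-computable SRB measures}, arXiv:2501.00006.

\bibitem[RY26]{RY26}
C.~Rojas and M.~Yampolsky, \emph{The computational capacity of the Logistic family}, arXiv:2611.03028.

\bibitem[Spe49]{Specker}
E.~Specker, \emph{Nicht konstruktiv beweisbare S\"atze der Analysis}, J. Symbolic Logic \textbf{14} (1949), 145--158.

\bibitem[Tur36]{Tur}
A.~M. Turing, \emph{On computable numbers, with an application to the Entscheidungsproblem}, Proc. London Math. Soc. (2) \textbf{42} (1936), 230--265.

\end{thebibliography}

\end{document}
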